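\documentclass[preprint,12pt]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\supp}{supp}
\biboptions{numbers,sort&compress}
\journal{}

\begin{document}
\begin{frontmatter}

\title{Non-maximality and universality of generic matrix completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which sets of entries of a \emph{generic matrix of rank $r$} are independent, and which
determine the matrix up to finitely many choices. In rank two we disprove the characterizations
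conjectured by Jackson and Tanigawa, and show that no finite list of circuits repairs them. In every
fixed rank $r\ge 3$ we show that the problem is equivalent to Edmonds' problem on symbolic
determinants, and that its answer depends on the characteristic of the field. The results extend to
bipartite rigidity and to the erasure patterns of tensor codes.

The proofs use \emph{relation networks}, a counterpart for matrices of the direction networks of
planar rigidity theory.
\end{abstract}

\end{frontmatter}

\section{Introduction}
A \emph{pattern} is a bipartite graph $G=(I,J,E)$, read as a set $E\subset I\times J$ of observed
\emph{cells} in a matrix with rows $I$ and columns $J$. The pattern is \emph{completable} in rank $r$
if a generic complex matrix of rank $r$ is determined, up to finitely many choices, by its observed
entries. It is \emph{independent} if these entries satisfy no polynomial relation.

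As with bar-joint frameworks, both properties are decided by a linearization, and the linearization
makes sense with two parameters. Fix a field $\F$ and positive integers $a$ and $b$. A
\emph{placement} assigns a vector $\vec p_i\in\K^a$ to each row and a vector $\vec q_j\in\K^b$ to each
column, where $\K$ is an extension of $\F$. It is \emph{generic} if the coordinates are algebraically
independent over $\F$. To each cell we attach the linear form
\begin{equation}\label{eq:form}
z_{ij}=\ip{\vec u_i}{\vec q_j}+\ip{\vec p_i}{\vec v_j}
\end{equation}
in unknowns $\vec u_i\in\K^b$ and $\vec v_j\in\K^a$. The \emph{completion matroid} $\B_{a,b}$ is the
matroid on $I\times J$ represented by these forms at a generic placement. It depends on $\F$ only
through the characteristic, and it has been studied in three settings:
\begin{itemize}
\item For $a=b=r$, the form $z_{ij}$ is the differential of the entry $\ip{\vec p_i}{\vec q_j}$. In
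characteristic zero, the independent and completable patterns are the independent and spanning sets of
$\B_{r,r}$ \cite{SC10,KTT15}.
\item In characteristic zero, $\B_{a,b}$ is the \emph{bipartite rigidity matroid} of Kalai, Nevo and
Novik \cite{KNN16}.
\item The linear dependencies among the $z_{ij}$ are the words of the tensor product of two generic
codes, with $a$ and $b$ parity checks. So the independent sets are the erasure patterns that a
\emph{maximally recoverable tensor code} corrects \cite{GHK17,BDG24}.
\end{itemize}
In each setting, the basic open problem has been to describe $\B_{a,b}$ combinatorially for $a,b\ge2$,
in the way that Laman's theorem describes rigidity in the plane.

\subsection{Main theorems}
For rank two there is a conjectured answer. Given a family $\mathcal X$ of graphs, an
\emph{$\mathcal X$-matroid} on a host graph is a matroid on its edges in which every copy of a member
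of $\mathcal X$ is a circuit. These matroids are ordered by inclusion of their families of independent
sets. Jackson and Tanigawa \cite{JT24} conjectured that:
\begin{itemize}
\item $\B_{2,2}$ is the unique maximal $\{K_{3,3}\}$-matroid on $K_{n,m}$.
\item The hyperconnectivity matroid $\mathcal H_2$, which governs skew-symmetric matrices of rank two,
is the unique maximal $\{K_4,K_{3,3}\}$-matroid on $K_n$.
\end{itemize}
We show that both statements fail, and that they still fail if $\mathcal X$ is replaced by any other
finite family. The matroids $\mathcal H_r$ and their symmetric counterparts $\mathcal S_r$ are defined
in Section~\ref{sec:symmetric}.

\begin{theorem}\label{thm:nonmax}
Let $a,b\ge2$ and $s\ge1$. For all large $n$ there is a matroid on $K_{n,n}$ that has the same circuits
of size at most $s$ as $\B_{a,b}$, and in which some circuit of $\B_{a,b}$ is independent. The same holds
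for $\mathcal H_r$ and $\mathcal S_r$ on $n$ vertices, for every $r\ge2$. The first Jackson-Tanigawa
conjecture fails on $K_{9,9}$, and the second on $K_{18}$.
\end{theorem}

Beyond $(2,2)$, the completion matroids contain all of symbolic linear algebra. A \emph{symbolic matrix}
is a matrix whose entries are integer polynomials of degree at most one in variables $x_1,\dots,x_d$.

\begin{theorem}\label{thm:universal}
Fix $a,b\ge2$ with $(a,b)\ne(2,2)$. From an $N'\times N$ symbolic matrix $\vec A$ one can construct, in
polynomial time, a pattern with edge set $D\sqcup\{e_1,\dots,e_{N'}\}$ such that, over every field $\F$:
\begin{itemize}
\item $D$ is independent in $\B_{a,b}$, and the contraction $\B_{a,b}/D$ has rank $N$.
\item The restriction of $\B_{a,b}/D$ to $e_1,\dots,e_{N'}$ is the row matroid of $\vec A$ over
$\F(x_1,\dots,x_d)$.
\end{itemize}
\end{theorem}

\emph{Edmonds' problem} \cite{E67} over $\F$ asks whether a square symbolic matrix is non-singular over
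$\F(x_1,\dots,x_d)$.

\begin{theorem}\label{thm:consequences}
Fix $a,b\ge2$ with $(a,b)\ne(2,2)$.
\begin{enumerate}
\item[(i)] In each fixed characteristic, deciding whether a pattern is independent in $\B_{a,b}$, and
deciding whether it is spanning, are both equivalent to Edmonds' problem under polynomial time many-one
reductions.
\item[(ii)] For every prime $p$ there is a pattern with $O(\log p)$ vertices that is dependent in
$\B_{a,b}$ in characteristic $p$, and is a basis in every other characteristic. When $a=b=r\ge3$, the
same is true in the algebraic matroid of the variety of matrices of rank at most $r$.
\end{enumerate}
\end{theorem}

The range of parameters in Theorem~\ref{thm:universal} and in part (ii) is exact, because $\B_{a,b}$ does
not depend on the characteristic when $\min(a,b)=1$ or $a=b=2$ \cite{BDG24}.

Part (i) says what a Laman-type theorem in rank three would have to achieve. Any description of
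$\B_{3,3}$ in characteristic zero that gives efficiently checkable certificates of dependence would put
the singularity of symbolic matrices in NP. By a theorem of Kabanets and Impagliazzo \cite{KI04}, it would
then follow that $\mathrm{NEXP}\not\subset\mathrm{P/poly}$ or that the permanent has no arithmetic formulas
of polynomial size. We do not determine the complexity of the case $a=b=2$.

\subsection{Example}\label{sec:example}
Figure~\ref{fig:nine} shows the pattern behind the last sentence of Theorem~\ref{thm:nonmax}. It has $32$
cells, which is the dimension of the variety of $9\times9$ matrices of rank at most two.

\begin{figure}[htbp]
\[
\begin{array}{c|ccc|cc|cccc}
 &0&1&2&\sigma_1&\sigma_2&t_1&t_1'&t_2&t_2'\\ \hline
0&\cdot&\cdot&\cdot&\bullet&\bullet&\circ&\circ&\cdot&\cdot\\
1&\cdot&\cdot&\cdot&\cdot&\cdot&\circ&\circ&\circ&\circ\\
2&\cdot&\cdot&\cdot&\bullet&\bullet&\cdot&\cdot&\circ&\circ\\ \hline
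\rho_1&\bullet&\cdot&\bullet&\cdot&\cdot&\circ&\circ&\cdot&\cdot\\
\rho_2&\bullet&\cdot&\bullet&\cdot&\cdot&\cdot&\cdot&\circ&\circ\\ \hline
s_1&\circ&\circ&\cdot&\circ&\cdot&\cdot&\cdot&\cdot&\cdot\\
s_1'&\circ&\circ&\cdot&\circ&\cdot&\cdot&\cdot&\cdot&\cdot\\
s_2&\cdot&\circ&\circ&\cdot&\circ&\cdot&\cdot&\cdot&\cdot\\
s_2'&\cdot&\circ&\circ&\cdot&\circ&\cdot&\cdot&\cdot&\cdot
\end{array}
\]
\caption{A circuit of $\B_{2,2}$ that is also a hyperplane. The observed cells are marked $\circ$ (guard
edges) and $\bullet$ (equation edges).}
\label{fig:nine}
\end{figure}

To see that it is dependent, take a generic matrix of rank two. The entries marked $\circ$ reveal how row
$\rho_1$ is combined from rows $0$ and $1$, and how row $\rho_2$ is combined from rows $1$ and $2$.
Eliminating row $1$, we find a known combination of rows $\rho_1,\rho_2$ that equals a known combination
of rows $0,2$. Think of it as an extra row of the matrix. The columns give an extra column in the same
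way. The entry where the extra row meets the extra column can now be computed from either of the two
blocks marked $\bullet$, and the answers must agree.

The entry that is determined twice is not a cell of the matrix. In fact no unobserved cell is determined
at all, and for this reason the dependency cannot be deduced from copies of $K_{3,3}$.

\subsection{Relation networks}
Our method resembles the proof of the periodic Laman theorem by Malestein and Theran \cite{MT13}. They
trade the rigidity matrix, whose entries are differences of points, for the matrix of a \emph{direction
network}, whose entries are free variables. They analyze the second matrix by summing rows around the
cycles of a group-labeled graph, and they return to the first by realizing a generic network.

For a matrix of low rank, the quantities that play the part of directions are the coefficients of the
linear relations among its rows and among its columns. A \emph{relation network} $\N$ is a linear system,
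with matrix $\vec M(\N)$, in which these coefficients are free variables. Its unknowns are indexed by a
set of cells $Z(\N)$. To each network we associate a pattern $G(\N)$, made of \emph{guard edges} and one
\emph{equation edge} for each row of $\vec M(\N)$. These terms, and generic networks, are defined in
Section~\ref{sec:networks}.

\begin{theorem}\label{thm:transfer}
Let $\N$ be a generic relation network such that $Z(\N)$ is independent in $\B_{a,b}$. Then the guard
edges of $G(\N)$ are independent in $\B_{a,b}$. After they are contracted, the matroid on the equation
edges is the row matroid of $\vec M(\N)$.
\end{theorem}

One difference from \cite{MT13} accounts for the different outcome. A direction occurs in a single
equation, so direction networks obey the Matroid Union Theorem. A relation among rows holds in every
column, so its coefficients can be made to occur in many equations.

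\subsection{Roadmap and guide to reading}
Section~\ref{sec:matroids} collects elementary facts about $\B_{a,b}$. The rest of the paper has three
steps, and the last two can be read in either order.

\medskip\noindent\textbf{The realization step:} Section~\ref{sec:networks} shows that a generic network is
realized by a placement that is generic up to scaling, and deduces Theorem~\ref{thm:transfer}.

\medskip\noindent\textbf{The cycle step:} Section~\ref{sec:cycles} studies a network whose matrix is the
incidence matrix of a long cycle. Its pattern is both a circuit and a flat. Theorem~\ref{thm:nonmax}
follows in Section~\ref{sec:nonmax}.

\medskip\noindent\textbf{The computation step:} Section~\ref{sec:compute} builds networks for
$(a,b)=(2,3)$ that evaluate prescribed linear forms. Theorems~\ref{thm:universal}
and~\ref{thm:consequences} follow in Section~\ref{sec:universal}.

\subsection{Related work: completion matroids}
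The rigidity approach to matrix completion is due to Singer and Cucuringu \cite{SC10}, and the algebraic
matroid was studied by Kir\'aly, Theran and Tomioka \cite{KTT15}. For $\min(a,b)=1$, Whiteley's work on
scene analysis \cite{W89} describes $\B_{a,b}$ by a sparsity count. For $a=b=2$, Bernstein \cite{B17}
characterized independence by the existence of an acyclic orientation with no alternating closed trail.
This certifies independence but not dependence. Brakensiek, Dhar, Gao, Gopi and Larson \cite{BDG24}
identified the coding problem of \cite{GHK17} with bipartite rigidity. They proved independence of the
characteristic in several cases, and left the general case open. Completion of a matrix with
\emph{prescribed} entries is NP-hard already in rank three \cite{P96}, but that result depends on special
values of the entries and does not bear on the generic problem.

\subsection{Related work: maximal matroids}
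The natural sparsity count does not describe $\B_{2,2}$ \cite{KNN16,HPYW21}. The standard example is
obtained by gluing two copies of $K_{3,3}$ along an edge and deleting that edge. It is dependent in every
$\{K_{3,3}\}$-matroid, by circuit elimination. The conjectures of \cite{JT24} say that all dependencies
are forced in this sense. They are modeled on the theorem of Clinch, Jackson and Tanigawa \cite{CJT22}
that the generic $C^1_2$-cofactor matroid is the unique maximal $\{K_5\}$-matroid. They also come with a
conjectured rank formula. Since that formula bounds the rank in every $\mathcal X$-matroid from above,
Theorem~\ref{thm:nonmax} refutes it too.

\subsection{Related work: networks and encodings}
Direction networks belong to Whiteley's theory of parallel redrawing, and the plan of deriving a rigidity
theorem from them goes back to \cite{W88}. Vectors subject to sparse relations, taken up to rescaling,
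also appear as the vector-relation configurations of \cite{AGPR24}. Normalizing coefficients on a forest is
the switching operation for gain graphs \cite{Z89}, and encoding arithmetic in a matroid by small gadgets
is an old idea of von Staudt. What we add is a way to force exact constants and repeated variables when
every vector is generic.

\subsection{Notations}
A pattern has $n$ rows and $m$ columns, and we identify it with its set of edges, which we also call
cells. Vectors and matrices are bold, and $\ip{\cdot}{\cdot}$ is the standard bilinear form. Matroid
terminology follows \cite{O11}. The field $\F$ is arbitrary unless we say otherwise.

\section{Completion matroids}\label{sec:matroids}
The facts in this section are standard; see \cite{KNN16,BDG24}. We include the proofs because we need
them in every characteristic. Transposing a pattern exchanges $\B_{a,b}$ with $\B_{b,a}$, so each statement
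about rows has a counterpart about columns.

\subsection{Rescaling}
\begin{lemma}\label{lem:scale}
Multiplying the vectors of a placement by non-zero scalars does not change the matroid of the forms
$z_{ij}$.
\end{lemma}
\begin{proof}
Multiply $\vec p_i$ and $\vec u_i$ by $\lambda_i$, and $\vec q_j$ and $\vec v_j$ by $\mu_j$. Then $z_{ij}$
is multiplied by $\lambda_i\mu_j$.
\end{proof}

\subsection{Peeling}
To \emph{peel} a set of cells is to delete a row that contains at most $b$ of them, or a column that
contains at most $a$ of them.

\begin{lemma}\label{lem:peel}
The cells removed by peeling a set $Z$ lie in no circuit of $\B_{a,b}$ contained in $Z$. In particular, a
set that can be emptied by repeated peeling is independent.
\end{lemma}
\begin{proof}
The unknown $\vec u_i$ occurs only in the forms of row $i$, and any $b$ or fewer of the vectors $\vec q_j$
are linearly independent. Columns are handled in the same way.
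\end{proof}

\begin{lemma}\label{lem:rank}
If $n\ge a$ and $m\ge b$, then $\B_{a,b}$ has rank $bn+am-ab$.
\end{lemma}
\begin{proof}
The union of $a$ full rows and $b$ full columns has this size, and it can be emptied by peeling. On the
other hand, all the forms vanish on the $ab$-dimensional space given by $\vec u_i=\vec T\vec p_i$ and
$\vec v_j=-\vec T^{\mathsf T}\vec q_j$, where $\vec T$ is a $b\times a$ matrix.
\end{proof}

\subsection{Coning}
\begin{lemma}\label{lem:cone}
Add a new row $o$ to $I$. The cells of row $o$ are independent in $\B_{a+1,b}$, and contracting all of them
gives $\B_{a,b}$ on $I\times J$.
\end{lemma}
\begin{proof}
Take a generic placement, and write $\vec p_i=\bar{\vec p}_i+\lambda_i\vec p_o$, where the last coordinate of
$\bar{\vec p}_i$ is zero. The other coordinates of the $\bar{\vec p}_i$, together with the $\vec q_j$, form
a generic placement for $\B_{a,b}$. So the forms
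\[
z_{ij}-\lambda_iz_{oj}=\ip{\vec u_i-\lambda_i\vec u_o}{\vec q_j}+\ip{\bar{\vec p}_i}{\vec v_j}
\]
represent $\B_{a,b}$. None of them involves the last coordinate of any $\vec v_j$. Among the forms of row $o$,
the last coordinate of $\vec v_j$ occurs exactly in $z_{oj}$. Both assertions follow.
\end{proof}

\subsection{Symmetric and skew-symmetric matrices}\label{sec:symmetric}
Here $\F$ has characteristic zero. Give each of $n$ vertices a generic vector $\vec p_i\in\K^r$ and an
unknown $\vec u_i\in\K^r$. The \emph{hyperconnectivity matroid} $\mathcal H_r$ of Kalai \cite{K85} is
represented by the forms $\ip{\vec u_i}{\vec p_j}-\ip{\vec p_i}{\vec u_j}$ for $i<j$. The \emph{symmetric
completion matroid} $\mathcal S_r$ is represented by the forms
$\ip{\vec u_i}{\vec p_j}+\ip{\vec p_i}{\vec u_j}$ for $i\le j$.

\begin{lemma}\label{lem:bipartite}
Let $r\ge2$, and split the vertices into sets $I$ and $J$. In both $\mathcal H_r$ and $\mathcal S_r$, the
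edges between $I$ and $J$ form a flat, and the restriction to this flat is $\B_{r,r}$.
\end{lemma}
\begin{proof}
Up to the signs of forms and unknowns, the forms of these edges are \eqref{eq:form}. Now put
$\vec u_i=\vec T\vec p_i$ on $I$ and $\vec u_j=-\vec T\vec p_j$ on $J$, where $\vec T$ is a non-zero integer
matrix, skew-symmetric for $\mathcal H_r$ and symmetric for $\mathcal S_r$. The form of each edge between $I$
and $J$ vanishes. The form of any other pair $i,j$ takes the value
$\pm2\ip{\vec T\vec p_i}{\vec p_j}\ne0$.
\end{proof}

\section{Relation networks}\label{sec:networks}
In this section we define relation networks and their patterns, and prove Theorem~\ref{thm:transfer}.

\subsection{Networks and their matrices}
A \emph{relation network} $\N$ for the parameters $(a,b)$ consists of the following finite data:
\begin{itemize}
\item A set of \emph{base rows} and a set of \emph{base columns}.
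\item A set of \emph{row relations}. Each row relation $\rho$ has a support $\supp\rho$ of $a$ base rows, and
a coefficient $\alpha_{\rho i}$ for each $i\in\supp\rho$.
\item A set of \emph{column relations}. Each column relation $\sigma$ has a support $\supp\sigma$ of $b$ base
columns, and a coefficient $\beta_{\sigma j}$ for each $j\in\supp\sigma$.
\item A set of \emph{equations}. Each is a pair $(\rho,j)$, $(i,\sigma)$ or $(i,j)$, where $i$ is a base row
and $j$ is a base column.
\end{itemize}
Different relations may have the same support. The equations stand for the following linear forms in
unknowns $y_{ij}$:
\begin{equation}\label{eq:equations}
(\rho,j):\ \sum_{i\in\supp\rho}\alpha_{\rho i}\,y_{ij},\qquad
(i,\sigma):\ \sum_{j\in\supp\sigma}\beta_{\sigma j}\,y_{ij},\qquad
(i,j):\ y_{ij}.
\end{equation}
We write $Z(\N)$ for the set of cells whose unknowns occur in these forms, and $\vec M(\N)$ for the matrix
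that has the forms as its rows.

\subsection{Genericity for relation networks}
The \emph{incidence graph} of $\N$ has a vertex for each base row, base column and relation. Each relation
is joined to the members of its support, so the edges correspond to the coefficients. The network is
\emph{generic} if the coefficients on some forest of the incidence graph, possibly empty, are $\pm1$, and the
remaining coefficients are algebraically independent over $\F$.

\subsection{The pattern of a network}
The rows of the pattern $G(\N)$ are the base rows, the row relations, and $a$ new \emph{guard rows} for each
column relation. Its columns are the base columns, the column relations, and $b$ new \emph{guard columns}
for each row relation. There are two kinds of edges:
\begin{itemize}
\item \emph{Guard edges} join each guard of a relation to that relation and to every member of its support.
\item \emph{Equation edges} are the equations of $\N$, each of which is already a pair of a row and a column.
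\end{itemize}

\subsection{Realizations}
A \emph{realization} of $\N$ is a placement of $G(\N)$ in which
\begin{equation}\label{eq:realization}
\vec p_\rho=\sum_{i\in\supp\rho}\alpha_{\rho i}\,\vec p_i
\qquad\text{and}\qquad
\vec q_\sigma=\sum_{j\in\supp\sigma}\beta_{\sigma j}\,\vec q_j
\end{equation}
for all relations. It is \emph{free} if the coordinates of the base and guard vectors are algebraically
independent over the field generated by $\F$ and the coefficients.

\begin{lemma}\label{lem:realize}
At a free realization of a generic network, the forms \eqref{eq:form} represent $\B_{a,b}$.
\end{lemma}
\begin{proof}
Start from a generic placement of $G(\N)$. The vectors on the support of a relation form a basis, so
\eqref{eq:realization} holds for unique scalars $\alpha'_{\rho i}$ and $\beta'_{\sigma j}$. These scalars and
the coordinates of the base and guard vectors generate the same field as the placement. They are also as
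numerous as the coordinates of the placement. Hence they are algebraically independent.

Let $\Phi$ be the forest in the definition of genericity, and let $\F'$ be the field generated over $\F$ by the
scalars on $\Phi$. Multiplying the vector at each vertex $w$ of the incidence graph by $\lambda_w$ changes
$\alpha'_{\rho i}$ to $\lambda_\rho\alpha'_{\rho i}/\lambda_i$, and similarly for $\beta'_{\sigma j}$. Working
outward from a root in each tree, we choose non-zero $\lambda_w\in\F'$ that turn the scalars on $\Phi$ into the
prescribed signs. The other scalars and the base and guard coordinates were algebraically independent over
$\F'$, and they remain so.

Up to an isomorphism of fields over $\F$, the rescaled placement is therefore the given free realization.
Lemma~\ref{lem:scale} finishes the proof.
\end{proof}

\subsection{Guard elimination lemma}
We call the coordinates of $\vec u_i$ and $\vec v_j$, for base rows $i$ and base columns $j$, the \emph{base
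unknowns}.

\begin{lemma}\label{lem:guards}
At a free realization:
\begin{itemize}
\item The forms of the guard edges and the base unknowns together are a basis of the space of all linear
forms.
\item Modulo the forms of the guard edges, the form of an equation edge equals the corresponding expression
\eqref{eq:equations}, with $z_{ij}$ in place of $y_{ij}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\rho$ be a row relation and $t$ one of its guards. The base unknowns and the forms $z_{it}$ for
$i\in\supp\rho$ span the forms $\ip{\vec p_i}{\vec v_t}$. These $\vec p_i$ are a basis of $\K^a$, so we obtain
all coordinates of $\vec v_t$. From $z_{\rho t}$ we then obtain $\ip{\vec u_\rho}{\vec q_t}$. The vectors of the
$b$ guards are a basis of $\K^b$, so we obtain all coordinates of $\vec u_\rho$. This accounts for $ab+b$
unknowns, which is the number of guard edges of $\rho$. Column relations are symmetric, and the first
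assertion follows.

For the second, \eqref{eq:realization} gives, for every column $t$ of $G(\N)$,
\[
z_{\rho t}-\sum_i\alpha_{\rho i}z_{it}=\Bigl\langle\vec u_\rho-\sum_i\alpha_{\rho i}\vec u_i,\ \vec q_t\Bigr\rangle .
\]
Letting $t$ run over the guards of $\rho$, we see that each coordinate of
$\vec u_\rho-\sum_i\alpha_{\rho i}\vec u_i$ is in the span of the guard forms. Letting $t$ be a base column $j$
now proves the claim for $(\rho,j)$. The case $(i,\sigma)$ is symmetric, and the case $(i,j)$ is trivial.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:transfer}}
By Lemma~\ref{lem:realize} we may compute at a free realization. The guard forms are independent by
Lemma~\ref{lem:guards}. The forms $z_{ij}$ of the cells in $Z(\N)$ are independent by hypothesis, and they
involve only base unknowns. By the same lemma they remain independent modulo the guard forms, and the forms
of the equation edges are expressed in them by the rows of $\vec M(\N)$. \qed

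\section{Closed circuits in rank two}\label{sec:cycles}
In this section $a=b=2$ and $k\ge2$. Let $\N_k$ have base rows $0,\dots,k$ and base columns $0,\dots,k$. For
$1\le i,j\le k$ it has a row relation $\rho_i$ with support $\{i-1,i\}$ and a column relation $\sigma_j$ with
support $\{j-1,j\}$. In each relation the coefficients are $-1$ and $1$, in that order. The equations are
\[
(\rho_i,0),\quad(\rho_i,k),\quad(0,\sigma_j),\quad(k,\sigma_j)\qquad(1\le i,j\le k).
\]
The incidence graph consists of two paths, so $\N_k$ is generic. The pattern $C_k=G(\N_k)$ has $4k+1$ rows,
$4k+1$ columns, $12k$ guard edges and $4k$ equation edges. Figure~\ref{fig:nine} shows $C_2$. Our goal is:

\begin{lemma}\label{lem:closed}
The pattern $C_k$ is a circuit and a hyperplane of $\B_{2,2}$ on $K_{4k+1,4k+1}$.
\end{lemma}

Throughout the section we work at a free realization of $\N_k$, as Lemma~\ref{lem:realize} allows. Thus
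$\vec p_0,\dots,\vec p_k$ is a generic polygonal path in the plane, and
$\vec p_{\rho_i}=\vec p_i-\vec p_{i-1}$ is the direction of its $i$th segment. The same holds for the columns.

\subsection{The dependency}
\begin{lemma}\label{lem:circuit}
The pattern $C_k$ is a circuit of $\B_{2,2}$.
\end{lemma}
\begin{proof}
The set $Z(\N_k)$ is the boundary of the square $\{0,\dots,k\}^2$. We can peel rows $1,\dots,k-1$ and then all
the columns, so it is independent. The equations are the differences of consecutive unknowns around this
boundary. So $\vec M(\N_k)$ is the incidence matrix of an oriented cycle, and its only row dependency, up to
scale, is
\begin{equation}\label{eq:cycle}
\sum_{i}\bigl[(\rho_i,0)-(\rho_i,k)\bigr]-\sum_j\bigl[(0,\sigma_j)-(k,\sigma_j)\bigr]=0 .
\end{equation}
By Theorem~\ref{thm:transfer}, the forms of $C_k$ have a unique dependency $\omega$ up to scale. By
Lemma~\ref{lem:guards}, we may take its coefficients on the equation edges to be those of \eqref{eq:cycle}.

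It remains to see that $\omega$ is non-zero on each guard edge. Let $t$ and $t'$ be the guards of $\rho_i$.
Collecting the terms in $\vec u_{\rho_i}$ gives
\[
\vec q_0-\vec q_k+\omega_{\rho_it}\,\vec q_t+\omega_{\rho_it'}\,\vec q_{t'}=0 .
\]
The vector $\vec q_0-\vec q_k$ is parallel to neither guard vector, so both coefficients are non-zero. By
Lemma~\ref{lem:peel}, a circuit that uses one of the three edges at $t$ uses all of them, and likewise at $t'$.
The guard rows are symmetric.
\end{proof}

\subsection{A motion that changes every other cell}
\begin{lemma}\label{lem:motion}
There are values of the unknowns at which $z_{wt}=0$ exactly for the cells $(w,t)$ of $C_k$.
\end{lemma}
\begin{proof}
Call a row or column \emph{inner} if it is not a guard. Put $\varepsilon=1$ on the base rows and columns, and
$\varepsilon=0$ on the relations. Define $\vec f,\vec g\in\K^2$ by
\[
\ip{\vec f}{\vec q_0}=\ip{\vec f}{\vec q_k}=1,\qquad\ip{\vec p_0}{\vec g}=\ip{\vec p_k}{\vec g}=1 .
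\]
For an inner row $w$ and an inner column $t$, set
\[
\xi(w)=\varepsilon(w)-\ip{\vec p_w}{\vec g},\qquad\eta(t)=\varepsilon(t)-\ip{\vec f}{\vec q_t},
\]
and give the unknowns the values $\vec u_w=\varepsilon(w)\vec f$ and $\vec v_t=\eta(t)\vec g$. For a guard $t$
of $\rho_i$, define $\vec v_t$ by $z_{i-1,t}=z_{it}=0$. For a guard $w$ of $\sigma_j$, define $\vec u_w$ by
$z_{w,j-1}=z_{wj}=0$. We now evaluate $z_{wt}$ in four cases.

\medskip\noindent\textbf{Case 1:} \emph{$w$ and $t$ are inner.} Substituting in \eqref{eq:form} gives
\[
z_{wt}=\varepsilon(w)\varepsilon(t)-\xi(w)\eta(t).
\]
Both $\xi$ and $\eta$ vanish at $0$ and $k$, and their values at $1,\dots,k-1$ are algebraically independent.
Since $k\ge2$, the values $\xi(\rho_i)=\xi(i)-\xi(i-1)$ and $\eta(\sigma_j)=\eta(j)-\eta(j-1)$ are non-zero. So
$z_{wt}$ vanishes exactly on the equation edges.

\medskip\noindent\textbf{Case 2:} \emph{$w$ is inner and $t$ is a guard of $\rho_i$.} Write
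$\vec p_w=\gamma\vec p_{i-1}+\delta\vec p_i$. Then
\[
z_{wt}=z_{wt}-\gamma z_{i-1,t}-\delta z_{it}=(\varepsilon(w)-\gamma-\delta)\ip{\vec f}{\vec q_t},
\]
and $\ip{\vec f}{\vec q_t}\neq0$. If $w$ is a base row, the first factor vanishes when $\vec p_w$ is on the line
through $\vec p_{i-1}$ and $\vec p_i$. If $w$ is a relation, it vanishes when $\vec p_w$ is parallel to that
line. The path is generic, so this happens exactly for $w\in\{i-1,i,\rho_i\}$.

\medskip\noindent\textbf{Case 3:} \emph{$w$ is a guard of $\sigma_j$ and $t$ is inner.} Write
$\vec q_t=\gamma\vec q_{j-1}+\delta\vec q_j$. Then
\[
z_{wt}=\bigl(\eta(t)-\gamma\eta(j-1)-\delta\eta(j)\bigr)\ip{\vec p_w}{\vec g}
=(\varepsilon(t)-\gamma-\delta)\ip{\vec p_w}{\vec g}.
\]
As in Case 2, this vanishes exactly for $t\in\{j-1,j,\sigma_j\}$.

\medskip\noindent\textbf{Case 4:} \emph{$w$ is a guard of $\sigma_j$ and $t$ is a guard of $\rho_i$.} By
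definition, $\vec u_w$ is a linear function of $\vec p_w$, and $\vec v_t$ is a linear function of $\vec q_t$. So
$z_{wt}=B(\vec p_w,\vec q_t)$ for a bilinear form $B$ over the field generated by the base vectors. If we
substitute $\vec p_i$ for $\vec p_w$ and $\vec q_j$ for $\vec q_t$, the conditions $z_{wj}=0$ and $z_{it}=0$
become
\[
\ip{\vec u_w}{\vec q_j}=-\ip{\vec p_i}{\vec v_j},\qquad\ip{\vec p_i}{\vec v_t}=-\ip{\vec u_i}{\vec q_j}.
\]
Hence $B(\vec p_i,\vec q_j)=-z_{ij}$, which is non-zero by Case 1. Thus $B\ne0$. The guard vectors are generic
over the field of $B$, so $z_{wt}\neq0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:closed}}
By Lemma~\ref{lem:circuit}, $C_k$ is a circuit, of rank $16k-1$. By Lemma~\ref{lem:motion}, no other cell has its
form in the span of the forms of $C_k$, so $C_k$ is a flat. The whole matroid has rank $16k$, by
Lemma~\ref{lem:rank}. \qed

\section{Non-maximality: Proof of Theorem~\ref{thm:nonmax}}\label{sec:nonmax}
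\subsection{Matroid preliminaries}
We use the operation of \emph{relaxation}.

\begin{prop}[{\cite[Section 1.5]{O11}}]\label{prop:relax}
If $C$ is both a circuit and a hyperplane of a matroid, then the bases of that matroid, together with $C$, are
the bases of a matroid.
\end{prop}

\begin{lemma}\label{lem:relax}
Let $C$ be a circuit of a matroid $\mathcal M$ that is also a proper flat. There is a matroid on the same ground
set in which $C$ is independent, and which has the same circuits of size less than $|C|$ as $\mathcal M$.
\end{lemma}
\begin{proof}
The rank of $\mathcal M$ is at least $|C|$. In the truncation of $\mathcal M$ to rank $|C|$, the set $C$ is a
circuit and a hyperplane, so Proposition~\ref{prop:relax} applies. Neither operation changes the independent
sets of size less than $|C|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nonmax}}
Choose $k\ge2$ with $16k>s$. Add $a-2$ full rows and $b-2$ full columns to $C_k$. By Lemmas~\ref{lem:cone}
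and~\ref{lem:closed}, the result $H$ is a proper flat of $\B_{a,b}$ that contains exactly one circuit $C$, and
$C\supset C_k$. The closure of $C$ lies in $H$, and an element of it outside $C$ would give a second circuit in
$H$. So $C$ is a flat. By Lemma~\ref{lem:peel}, it remains one when empty rows and columns are added. When
$a=b=r$, Lemma~\ref{lem:bipartite} shows that $C$ is also a circuit and a proper flat of $\mathcal H_r$ and of
$\mathcal S_r$. In each case Lemma~\ref{lem:relax} gives the required matroid.

For the last assertion take $a=b=k=2$ and $s=9$. Each $K_{3,3}$ is a circuit of $\B_{2,2}$, and each $K_4$ and
$K_{3,3}$ is a circuit of $\mathcal H_2$ \cite{K85}. We obtain a $\{K_{3,3}\}$-matroid on $K_{9,9}$ and a
$\{K_4,K_{3,3}\}$-matroid on $K_{18}$ in which $C_2$ is independent. They do not lie below $\B_{2,2}$ and
$\mathcal H_2$, respectively, whereas a unique maximal element of a finite poset lies above every element. \qed

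\subsection{Remark}
On $K_{9,9}$ no truncation is needed, so relaxing $C_2$ gives a $\{K_{3,3}\}$-matroid strictly above
$\B_{2,2}$. Thus $\B_{2,2}$ is not even one of the maximal $\{K_{3,3}\}$-matroids.

\section{Networks that compute}\label{sec:compute}
In this section $(a,b)=(2,3)$. Row relations have two terms and column relations have three. We may peel rows
with at most three cells and columns with at most two. We will prove:

\begin{lemma}\label{lem:compute}
From an $N'\times N$ symbolic matrix $\vec A$ one can construct, in polynomial time and independently of $\F$, a
generic relation network $\N$ with equations $D_0\sqcup\{e_1,\dots,e_{N'}\}$ such that:
\begin{itemize}
\item $Z(\N)$ is a basis of $\B_{2,3}$ on the base rows and columns, of which there are at least two and three,
respectively.
\item The rows $D_0$ of $\vec M(\N)$ are independent, and $|D_0|=|Z(\N)|-N$.
\item Modulo the rows $D_0$, the rows $e_1,\dots,e_{N'}$ represent the row matroid of $\vec A$.
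\end{itemize}
\end{lemma}

\subsection{Proof strategy}
We begin with $N$ \emph{input cells} and grow the network by \emph{steps}. A step adds to $D_0$ one equation that
contains exactly one new cell, with coefficient $\pm1$. Modulo $D_0$, the unknown of each cell is then equal to a
unique linear form in the unknowns of the input cells. We call this form the \emph{value} of the cell.

Two requirements compete. To have exact constants, the incidence graph must be close to a forest, so all values
have to travel through a few shared rows and columns. To apply Theorem~\ref{thm:transfer}, the cells that they
visit must be sparse. The wires defined below meet both requirements.

\subsection{The shared relations}
There are three \emph{shared columns} $0,1,2$ and a \emph{hub row} $o$. We will create two further kinds of base
rows, \emph{gate rows} and \emph{relay rows}. Each such row $i$ comes with a row relation $\rho_i$ with support
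$\{o,i\}$. There are also column relations $\tau_0,\dots,\tau_d$, each with support $\{0,1,2\}$. The coefficients
are chosen so that the available equations read
\begin{align*}
(\rho_i,j)&:\quad y_{ij}-y_{oj},\\
(i,\tau_0)&:\quad y_{i0}-y_{i1}-y_{i2},\\
(i,\tau_\nu)&:\quad y_{i0}-x_\nu y_{i1}-x'_\nu y_{i2}\qquad(1\le\nu\le d).
\end{align*}
Here $x_1,\dots,x_d$ are the variables of $\vec A$, and $x'_1,\dots,x'_d$ are new variables. At the start there
are $N$ gate rows, and their cells in column $0$ are the input cells.

\subsection{Links and wires}
Let $c$ be a shared column, and let $i$ and $i'$ be gate or relay rows. Suppose that the cell $(i,c)$ is present
and $(i',c)$ is not. A \emph{link} from $i$ to $i'$ in column $c$ creates a \emph{carrier column} $j$, a
\emph{spare column} $j'$, and a column relation $\sigma$ with coefficients $1,-1,-1$ on $c,j,j'$. It then takes
the following six steps, where $w$ is the value of $(i,c)$:
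\[
\begin{array}{l|cccccc}
\text{equation}&(i,j')&(i,\sigma)&(\rho_i,j)&(\rho_{i'},j)&(i',j')&(i',\sigma)\\ \hline
\text{new cell}&(i,j')&(i,j)&(o,j)&(i',j)&(i',j')&(i',c)\\
\text{value}&0&w&w&w&0&w
\end{array}
\]
The columns $j$ and $j'$ are never used again.

A \emph{wire} from a gate row $g$ to a gate row $g'$ in column $c$ consists of a new relay row $h$, a link from
$g$ to $h$, and a link from $h$ to $g'$, both in column $c$. It gives $(g',c)$ the value of $(g,c)$. The row $h$
is never used again, and links are used only as parts of wires.

\subsection{Gates}
A linear form is \emph{available} in the shared column $c$ if it is the value of $(g,c)$ for some gate row $g$.

\begin{lemma}\label{lem:gates}
If $w$ and $w'$ are available in column $0$, then each of $w+w'$, $w-w'$ and $x_\nu w$ can be made available in
column $0$ with a bounded number of steps.
\end{lemma}
\begin{proof}
Create a gate row $g$ and fill two of its three shared cells. Each of the two receives either an available form,
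through a wire, or the value zero, through the equation $(g,c)$. The equation $(g,\tau_0)$ is then a step that
fills the third cell. If the third cell is $(g,0)$, we may use $(g,\tau_\nu)$ instead. We record the values in
columns $0,1,2$ as a triple, and underline the one that is computed.

The gates $(w,\underline w,0)$ and $(w',0,\underline{w'})$ make $w$ available in column $1$ and $w'$ in column
$2$. The sum comes from $(\underline{w+w'},w,w')$. The difference comes from $(w,\underline{w-w'},w')$ followed
by $(\underline{w-w'},w-w',0)$. All of these use $\tau_0$. The product comes from $(\underline{x_\nu w},w,0)$,
which uses $\tau_\nu$.
\end{proof}

\subsection{Sparsity}
\begin{lemma}\label{lem:sparse}
The set of cells produced by any number of gates and wires can be emptied by peeling.
\end{lemma}
\begin{proof}
We peel in four rounds.
\begin{itemize}
\item Each spare column has two cells. Peel them all.
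\item Each relay row now has three cells: one in a shared column and two in carrier columns. Peel them all.
\item Each link has one end at a relay row. So each carrier column now has two cells, one in the hub row and one
in a gate row. Peel them all.
\item Each gate row now has at most three cells, all in shared columns. Peel them all.
\end{itemize}
The hub row has no cell in a shared column, so no cells remain. We peel the hub row and the shared columns last.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:compute}}
Read each row of $\vec A$ as a linear form in the $N$ inputs. It can be built from the inputs by polynomially many
additions, subtractions and multiplications by variables: integer multiples come from repeated doubling, and zero
comes from $w-w$. By Lemma~\ref{lem:gates} we can make all these forms available in column $0$. For the $l$th row
of $\vec A$, wire its form into column $0$ of a new gate row $g_l$, and let $e_l$ be the equation $(g_l,0)$. This
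equation is not in $D_0$.

Next we extend the cells to a basis. Add two base rows and three base columns, which belong to no relation, and
add the six cells between them. If an old row had $\kappa$ cells when it was peeled in Lemma~\ref{lem:sparse},
give it $3-\kappa$ cells in the new columns. If an old column had $\kappa$ cells, give it $2-\kappa$ cells in the
new rows. Each added cell $(i,j)$ is introduced by the step with equation $(i,j)$. The enlarged set can be peeled
in the same order, followed by the two new rows. With $n$ base rows and $m$ base columns, its size is
\[
3(n-2)+2(m-3)+6=3n+2m-6 .
\]
By Lemmas~\ref{lem:peel} and~\ref{lem:rank}, it is a basis.

On the cells other than the inputs, the rows $D_0$ form a triangular matrix with diagonal entries $\pm1$. This gives
the second assertion. The third holds because the value of $(g_l,0)$ is the $l$th row of $\vec A$.

Finally we check that $\N$ is generic. The edges of the incidence graph at the $\rho_i$ form a subdivided star with
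center $o$. The three edges at $\tau_0$ and the edges from the other $\tau_\nu$ to column $0$ form a tree, and each
link attaches to this tree a new relation with two new leaves. All these edges have coefficient $\pm1$. The
remaining coefficients are the $-x_\nu$ and $-x'_\nu$, which are algebraically independent. \qed

\section{Universality: Proof of Theorems~\ref{thm:universal} and~\ref{thm:consequences}}\label{sec:universal}
\subsection{Proof of Theorem~\ref{thm:universal}}
First let $(a,b)=(2,3)$. Take $G(\N)$ for the network of Lemma~\ref{lem:compute}, and let $D$ consist of $D_0$ and
the guard edges. By Theorem~\ref{thm:transfer}, $D$ is independent, and after it is contracted the $e_l$ represent
the row matroid of $\vec A$.

We compare $|D|$ with the rank in Lemma~\ref{lem:rank}. On the base rows and columns the rank is $|Z(\N)|$. A row
relation adds one row and three columns, so it adds $9$ to the rank, and it has $9$ guard edges. A column relation
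adds one column and two rows, so it adds $8$, and it has $8$ guard edges. Hence $\B_{2,3}/D$ has rank
$|Z(\N)|-|D_0|=N$.

For other parameters we may assume, after transposing, that $a\ge2$ and $b\ge3$. Add $a-2$ full rows and $b-3$ full
columns, and put all their cells in $D$. By Lemma~\ref{lem:cone}, $D$ stays independent and the contraction does
not change. \qed

\subsection{Algebraic independence}
In positive characteristic, algebraically independent functions can have dependent differentials. We check that
this does not affect our patterns. Let $\vec Y=(\ip{\vec p_i}{\vec q_j})$ for a generic placement with $a=b=r$. The
algebraic matroid of the matrices of rank at most $r$ records which sets of entries of $\vec Y$ are algebraically
independent over $\F$.

\begin{lemma}\label{lem:algebraic}
Let $r\ge3$, and let $G$ be the pattern just constructed for $a=b=r$. The entries of $\vec Y$ on $G$ are
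algebraically independent if and only if $G$ is independent in $\B_{r,r}$.
\end{lemma}
\begin{proof}
Polynomials with linearly independent differentials are algebraically independent, in every characteristic. This
gives one direction.

Suppose that $G$ is dependent in $\B_{r,r}$, so that the rows of $\vec M(\N)$ are dependent. They are then dependent
for every choice of coefficients. Indeed, the rescaling in the proof of Lemma~\ref{lem:realize} multiplies the rows
and columns of $\vec M(\N)$ by non-zero scalars. So the rows are dependent when all coefficients are variables, and
dependence survives specialization.

Let $\F_0$ be the field generated by the entries of $\vec Y$ on the guard edges and in the full rows and columns. For
a row relation $\rho$, row $\rho$ of $\vec Y$ is a unique combination of the two rows in $\supp\rho$ and the $r-2$ full
rows. The coefficients can be solved for using the three guards of $\rho$ and the $r-3$ full columns, so they lie in
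$\F_0$. In the same way, each column $\sigma$ is a combination over $\F_0$ of its support and the full columns.

Therefore each entry on an equation edge equals the corresponding expression \eqref{eq:equations} in the entries on
$Z(\N)$, with these coefficients, plus an element of $\F_0$. A row dependency now gives a non-trivial affine relation
over $\F_0$ among the entries on the equation edges. So the entries on $G$ are algebraically dependent.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:consequences}}
If $\vec A$ is square, the pattern of Theorem~\ref{thm:universal} has as many edges as the rank of $\B_{a,b}$. So it is
independent if and only if it is spanning, and both hold exactly when $\vec A$ is non-singular. This reduces Edmonds'
problem to each of the two problems in (i).

Conversely, each of the two problems asks whether the symbolic matrix $\vec R$ of the forms \eqref{eq:form} on $E$ has
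rank at least a given number $t$. Say that $\vec R$ is $e\times c$, where we may assume $t\le\min(e,c)$. Let $\vec X$
and $\vec X'$ be matrices of new variables, of sizes $e\times(e-t)$ and $(c-t)\times c$, and form the square matrix
\[
\begin{pmatrix}\vec R&\vec X\\ \vec X'&\vec 0\end{pmatrix}.
\]
If it is non-singular, then $\vec R$ has rank at least $(e+c-t)-(e-t)-(c-t)=t$. If $\vec R$ has a non-zero $t\times t$
minor, specialize the columns of $\vec X$ and the rows of $\vec X'$ to the unit vectors of the rows and columns outside
that minor. The determinant becomes the minor, up to sign. This proves (i).

For (ii), take the $1\times1$ matrix $\vec A=(p)$. Repeated doubling computes it with $O(\log p)$ additions, and each
addition contributes a bounded number of vertices. The pattern is a basis exactly when $p\ne0$ in $\F$. The algebraic
matroid has rank $r(n+m-r)$, as does $\B_{r,r}$, so the last assertion follows from Lemma~\ref{lem:algebraic}. \qed

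\section{Conclusions and further directions}
Relation networks show that no completion matroid with $a,b\ge2$ is the greatest matroid with a given finite list of
circuits, and that all of them except $\B_{2,2}$ are universal. We end with two further consequences and the case
that remains.

\subsection{Minors and structured matrices}
Taking $\vec A$ constant in Theorem~\ref{thm:universal} shows that every matroid representable over the prime field
is a minor of $\B_{2,3}$ on a large enough complete bipartite graph. By Lemma~\ref{lem:bipartite}, the reduction in
Theorem~\ref{thm:consequences} also shows that, in characteristic zero, deciding independence in $\mathcal H_r$ or
$\mathcal S_r$ is equivalent to Edmonds' problem for each $r\ge3$.

\subsection{Rank two}
The construction of Section~\ref{sec:compute} needs to peel rows with three cells. No variant of it that is valid over
all fields can work for $a=b=2$, since $\B_{2,2}$ does not depend on the characteristic. So the following question
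remains open.

\begin{question}
Does dependence in $\B_{2,2}$ have certificates that can be checked in deterministic polynomial time?
\end{question}

By Theorem~\ref{thm:nonmax}, such certificates cannot consist only of the matroid axioms applied to circuits of bounded
size. The example in Section~\ref{sec:example} suggests allowing them to refer to linear combinations of rows and
columns that are not themselves part of the matrix.

\begin{thebibliography}{99}

\bibitem{AGPR24}
N.~Affolter, M.~Glick, P.~Pylyavskyy, and S.~Ramassamy.
Vector-relation configurations and plabic graphs.
\emph{Selecta Math.} 30, 2024.

\bibitem{B17}
D.~I. Bernstein.
Completion of tree metrics and rank 2 matrices.
\emph{Linear Algebra Appl.} 533:1--13, 2017.

\bibitem{BDG24}
J.~Brakensiek, M.~Dhar, J.~Gao, S.~Gopi, and M.~Larson.
Rigidity matroids and linear algebraic matroids with applications to matrix completion and tensor codes.
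arXiv:2405.00778, 2024.

\bibitem{CJT22}
K.~Clinch, B.~Jackson, and S.~Tanigawa.
Abstract 3-rigidity and bivariate $C^1_2$-splines I and II.
\emph{Discrete Analysis}, 2022.

\bibitem{E67}
J.~Edmonds.
Systems of distinct representatives and linear algebra.
\emph{J. Res. Nat. Bur. Standards} 71B:241--245, 1967.

\bibitem{GHK17}
P.~Gopalan, G.~Hu, S.~Kopparty, S.~Saraf, C.~Wang, and S.~Yekhanin.
Maximally recoverable codes for grid-like topologies.
In \emph{Proc. SODA}, pages 2092--2108, 2017.

\bibitem{HPYW21}
L.~Holzbaur, S.~Puchinger, E.~Yaakobi, and A.~Wachter-Zeh.
Correctable erasure patterns in product topologies.
In \emph{Proc. IEEE ISIT}, 2021.

\bibitem{JT24}
B.~Jackson and S.~Tanigawa.
Maximal matroids in weak order posets.
\emph{J. Combin. Theory Ser. B} 165:20--46, 2024.

\bibitem{KI04}
V.~Kabanets and R.~Impagliazzo.
Derandomizing polynomial identity tests means proving circuit lower bounds.
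\emph{Comput. Complexity} 13:1--46, 2004.

\bibitem{K85}
G.~Kalai.
Hyperconnectivity of graphs.
\emph{Graphs Combin.} 1:65--79, 1985.

\bibitem{KNN16}
G.~Kalai, E.~Nevo, and I.~Novik.
Bipartite rigidity.
\emph{Trans. Amer. Math. Soc.} 368:5515--5545, 2016.

\bibitem{KTT15}
F.~J. Kir\'aly, L.~Theran, and R.~Tomioka.
The algebraic combinatorial approach for low-rank matrix completion.
\emph{J. Mach. Learn. Res.} 16:1391--1436, 2015.

\bibitem{MT13}
J.~Malestein and L.~Theran.
Generic combinatorial rigidity of periodic frameworks.
\emph{Adv. Math.} 233:291--331, 2013. arXiv:1008.1837.

\bibitem{O11}
J.~Oxley.
\emph{Matroid Theory}.
Second edition, Oxford University Press, 2011.

\bibitem{P96}
R.~Peeters.
Orthogonal representations over finite fields and the chromatic number of graphs.
\emph{Combinatorica} 16:417--431, 1996.

\bibitem{SC10}
A.~Singer and M.~Cucuringu.
Uniqueness of low-rank matrix completion by rigidity theory.
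\emph{SIAM J. Matrix Anal. Appl.} 31:1621--1641, 2010.

\bibitem{W88}
W.~Whiteley.
The union of matroids and the rigidity of frameworks.
\emph{SIAM J. Discrete Math.} 1:237--255, 1988.

\bibitem{W89}
W.~Whiteley.
A matroid on hypergraphs, with applications in scene analysis and geometry.
\emph{Discrete Comput. Geom.} 4:75--95, 1989.

\bibitem{Z89}
T.~Zaslavsky.
Biased graphs. I. Bias, balance, and gains.
\emph{J. Combin. Theory Ser. B} 47:32--52, 1989.

\end{thebibliography}
\end{document}
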